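\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[left=2.2cm,right=2.2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[The Brezis--Nirenberg problem in boxes and cylinders]
{Uniqueness and Morse index of positive solutions to the Brezis--Nirenberg problem in boxes and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all solutions of the Brezis--Nirenberg problem
\[
-\Delta u=u^{\frac{N+2}{N-2}}+\lambda u,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
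when $3\le N\le6$ and $\Omega$ is a product of balls, for instance a cube, a rectangular box or a circular cylinder. The problem is solvable exactly in the range of $\lambda$ where a least energy solution exists. Throughout that range the solution is unique, nondegenerate and of Morse index one. No smallness of $\lambda$, energy bound or concentration is assumed. The same holds for every subcritical exponent $p\ge2$. On circular cylinders, uniqueness and nondegeneracy of the least energy solution hold in all dimensions. The proof shows that every positive solution is supermodular in the radial variables of the factors. This allows the Sturm oscillation theory used in the ball to be replaced by the FKG inequality.
\end{abstract}

\maketitle

\section{Motivation and main results}

This paper deals with the number of solutions of the Brezis--Nirenberg problem
\begin{equation}\label{P}
\left\{
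\begin{aligned}
&-\Delta u=u^{p}+\lambda u&&\text{in }\Omega,\\
&u>0&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $\lambda\in\R$ and $1<p\le p_*:=(N+2)/(N-2)$. We also allow $N=2$, in which case $p_*=\infty$ and $p$ is finite. The case of main interest is $p=p_*$.

We start with existence. A solution can exist only if $\lambda$ is smaller than the first Dirichlet eigenvalue $\lambda_1$. Put
\[
S_\lambda=\inf_{0\ne v\in H^1_0(\Omega)}\frac{\int_\Omega(|\nabla v|^2-\lambda v^2)}{\|v\|_{p+1}^2},
\qquad
\lambda_*=\begin{cases}-\infty&\text{if }p<p_*,\\ \sup\{\lambda:\ S_\lambda=S\}&\text{if }p=p_*,\end{cases}
\]
where $S$ is the best Sobolev constant. For $\lambda_*<\lambda<\lambda_1$ the infimum is attained, and a multiple of each nonnegative minimizer solves \eqref{P}. We call such a solution a least energy solution. For $p=p_*$ this is due to Brezis and Nirenberg \cite{BN}, who also showed that $\lambda_*=0$ if $N\ge4$ and $\lambda_*>0$ if $N=3$.

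Much is known about the critical problem in the regime of concentration. Single bubbles were studied by Han \cite{Han} and Rey \cite{Rey}, and multi-bubble solutions by Musso and Pistoia \cite{MP} and by K\"onig and Laurain \cite{KL}. Building on the work of Bahri, Li and Rey \cite{BLR} and of Choi, Kim and Lee \cite{CKL} on the slightly subcritical equation, Yang and Zhao \cite{YZ} recently expressed the Morse index of multi-bubble solutions through the Green and Robin functions. The case $N=4$ is treated by Cingolani, Yang and Zhao \cite{CYZ}. A main purpose of such spectral information is to count solutions, which Cao, Luo and Peng \cite{CLP} did for small $\lambda$ and $N\ge6$ under nondegeneracy assumptions. In convex domains multiple bubbles do not occur as $\lambda\to0$ (Grossi and Takahashi \cite{GT}). Uniqueness for small $\lambda$, or for $\lambda=0$ and $p$ near $p_*$, was proved in symmetric convex domains by Cerqueti \cite{Ce} and Grossi \cite{Gro}.

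These results are asymptotic. The global question behind them goes back to Gidas, Ni and Nirenberg \cite{GNN} and to Dancer \cite{Da}; see also \cite{DGP,MPPR1}.
\begin{quote}
\emph{If $\Omega$ is convex, does \eqref{P} have at most one solution for every $\lambda$?}
\end{quote}
In a ball the answer is yes, by ODE methods \cite{KwL,Zh,Sr,AY}. For $N=2$ and $\lambda=0$, after the partial results in \cite{Da,Lin,DGP}, a positive answer was obtained very recently in \cite{CLPZZ} and \cite{BCDT}. Those proofs use the topology of the plane and the scale invariance of the equation. For $\lambda>0$, even the unit square was handled only with computer assistance, for $p=2$ and $p=3$, by McKenna, Pacella, Plum and Roth \cite{MPPR1,MPPR2}. For the critical problem we know of no domain other than the ball in which uniqueness has been proved for the whole range of $\lambda$.

\subsection{Main results}
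Write $\R^N=\R^{N_1}\times\dots\times\R^{N_k}$ and $x=(x^1,\dots,x^k)$. By a \emph{product of balls} we mean a domain
\begin{equation}\label{Omega}
\Omega=\{x\in\R^N:\ |x^j|<R_j,\ j=1,\dots,k\}.
\end{equation}
The dimensions $N_j\ge1$ and the radii $R_j>0$ are arbitrary. If $k=N$, then $\Omega$ is a rectangular box. If $k=2$ and $N_1=1$, we call $\Omega$ a \emph{cylinder}.

A solution of \eqref{P} is a weak solution in $H^1_0(\Omega)$. Its Morse index is the number of negative Dirichlet eigenvalues of
\[
L_u=-\Delta-\lambda-pu^{p-1},
\]
and it is nondegenerate if $\ker L_u=\{0\}$. Our main theorem answers the question above for products of balls.

\begin{thm}\label{main}
Let $\Omega\subset\R^N$, $N\ge2$, be a product of balls, and let $2\le p\le p_*$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Problem \eqref{P} has a solution if and only if $\lambda_*<\lambda<\lambda_1$.
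\item For each such $\lambda$ there is exactly one solution $U_\lambda$. It is nondegenerate and has Morse index one.
\item The map $\lambda\mapsto U_\lambda$ is of class $C^1$ from $(\lambda_*,\lambda_1)$ to $H^1_0(\Omega)$, and $\|U_\lambda\|_\infty=U_\lambda(0)$ is strictly decreasing in $\lambda$.
\end{enumerate}
\end{thm}

Since $p_*\ge2$ exactly when $N\le6$, we obtain a complete description of the critical problem in these dimensions. We state it in terms of the weighted spectrum studied in \cite{YZ}.

\begin{cor}\label{cor}
Let $3\le N\le6$, $p=p_*$, and let $\Omega$ be a product of balls. Then \eqref{P} has exactly one solution $U_\lambda$ for $\lambda\in(\lambda_*,\lambda_1)$ and none otherwise. For every $\lambda\in(\lambda_*,\lambda_1)$, the Dirichlet eigenvalues of
\[
-\Delta v=\Lambda\,(pU_\lambda^{p-1}+\lambda)\,v
\]
satisfy $\Lambda_1<1<\Lambda_2$. Moreover $\int_\Omega U_\lambda^{p+1}<S^{N/2}$, so there are no multi-bubble solutions. As $\lambda\downarrow\lambda_*$,
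\[
U_\lambda\rightharpoonup0\ \text{ in }H^1_0(\Omega),\qquad U_\lambda(0)\to\infty,\qquad \int_\Omega U_\lambda^{p+1}\to S^{N/2}.
\]
\end{cor}

For cylinders we can also treat $p<2$, and hence the critical exponent in every dimension, within the class of solutions of Morse index one.

\begin{thm}\label{cyl}
Let $\Omega\subset\R^N$, $N\ge2$, be a cylinder, and let $1<p\le p_*$. Then \eqref{P} has a solution of Morse index one if and only if $\lambda_*<\lambda<\lambda_1$, and this solution is unique and nondegenerate. In particular, the least energy solution is unique and nondegenerate.
\end{thm}

\begin{Rem}
For $N=2$, Theorem \ref{main} extends the computer-assisted theorems of \cite{MPPR1,MPPR2} to all rectangles and all real $p\ge2$. We do not settle the question for general convex domains. When $p<2$ we do not exclude solutions of higher Morse index, and we treat no product other than cylinders. Nonlinear perturbations $\epsilon u^q$ with $q>1$, as in \cite{YZ}, are not considered.
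\end{Rem}

Solutions in the domain \eqref{Omega} depend only on $r=(|x^1|,\dots,|x^k|)$. For $k=1$ one uses that a second radial eigenfunction changes sign exactly once. For $k\ge2$ there is no such control on nodal sets. We get around this in three steps.

\medskip
\noindent\textbf{(1) A second order inequality for all solutions.}
Moving planes give $\partial_{r_j}u<0$. By reflecting in two hyperplanes at once we show that, in addition,
\[
\partial_{r_i}\partial_{r_j}u\ge0\qquad(i\ne j),
\]
that is, $u$ is supermodular. Consequently the potential of $L_u$ is supermodular when $p\ge2$. A Schr\"odinger operator with such a potential has a log-supermodular ground state $\psi$, and a second eigenfunction $\phi$ for which $\phi/\psi$ is monotone in every $r_j$.

\medskip
\noindent\textbf{(2) The Pohozaev identity and the FKG inequality.}
In the ball, a degenerate solution of index one is excluded by combining the Pohozaev identity with the monotonicity of $\phi/u$. Here we only control $\phi/\psi$. We therefore represent the boundary term of the Pohozaev identity as an interior integral against a monotone function. The FKG inequality then determines its sign.

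\medskip
\noindent\textbf{(3) Solutions of unknown Morse index.}
Step (2) produces a global curve $U_\mu$ of solutions of index one. To show that an arbitrary solution $u$ at the parameter $\lambda$ lies on it, we slide $\mu$ along the curve and follow the linear operator satisfied by $U_\mu-u$. Its second eigenvalue cannot vanish for $\mu\ne\lambda$, and it is positive near both ends of the curve. This gives opposite monotonicity properties of $U_\lambda-u$ from the two sides, so $u=U_\lambda$. No a priori estimate for $u$ is needed.

\medskip
The linear theory in Section \ref{sec3} is essentially known. Monotone diffusion semigroups were studied by Herbst and Pitt \cite{HP}. Log-supermodularity and comparison of ground states are proved by Wang, Jia, Wu and Chen \cite{WJWC}. The link between monotone Markov chains and monotone eigenfunctions is discussed by Salez \cite{Sa}. Cones of monotone radial functions are used for a nonlocal uniqueness problem by Xia, Zhang and Zhang \cite{XZZ}. The continuation of nondegenerate solutions follows the usual pattern \cite{Lin,DGP}, and the energy bound in Lemma \ref{hersch} is Druet's argument \cite{Dr}, based on Hersch's test functions.

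\subsection{Structure of the paper}
Section \ref{sec2} collects preliminary facts. Section \ref{sec3} treats Schr\"odinger operators with supermodular potentials, and Section \ref{sec4} proves that the solutions of \eqref{P} generate such potentials. Nondegeneracy is proved in Section \ref{sec5}. Theorem \ref{cyl} is proved in Section \ref{sec6}, and Theorem \ref{main} in Section \ref{sec7}. Appendix \ref{app} contains the correlation inequalities.

\subsection{Notations}
From now on $\Omega$ is given by \eqref{Omega}. Integrals without a specified domain are over $\Omega$.
\begin{itemize}[leftmargin=1.5em]
\item $\gamma=p-1$, $f(t)=t^p+\lambda t$, and $\|v\|_\mu^2=\int(|\nabla v|^2-\mu v^2)$ for $\mu<\lambda_1$.
\item $r_j=|x^j|$ and $D=\prod_j(0,R_j)$. The faces of $\Omega$ are $F_j=\{r_j=R_j,\ r_i<R_i\text{ for }i\ne j\}$.
\item $X$ is the space of functions in $L^2(\Omega)$ that depend only on $r$. We identify them with functions on $D$. Lebesgue measure then becomes a product measure on $D$.
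\item A function on $D$ is \emph{increasing} if it is nondecreasing in each variable, and \emph{decreasing} if its negative is increasing. It \emph{depends on $r_j$} if it is not a.e.\ equal to a function of the other variables.
\item $r\wedge r'$ and $r\vee r'$ are the coordinatewise minimum and maximum. A function $Q$ is \emph{supermodular} if $Q(r)+Q(r')\le Q(r\wedge r')+Q(r\vee r')$. For $Q\in C^2(D)$ this means $\partial_{r_i}\partial_{r_j}Q\ge0$ for $i\ne j$. A positive function is \emph{log-supermodular} if its logarithm is supermodular. This property is preserved by products and positive powers.
\end{itemize}

\section{Preliminaries}\label{sec2}

\subsection{Regularity, symmetry and spectra}
Let $u$ solve \eqref{P}. It is bounded by the Brezis--Kato theorem \cite{BK}. Since $\Omega$ is convex, $u\in C(\overline\Omega)\cap H^2(\Omega)$; see \cite[Theorem 3.2.1.2]{Gr}. Moreover $u$ is smooth in $\Omega$ and $C^2$ up to each face, where $\partial_\nu u<0$ by Hopf's lemma.

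For every unit vector $e\in\R^{N_j}$, the domain is convex and symmetric about $\{x\cdot e=0\}$. The moving plane theorem of Berestycki and Nirenberg \cite[Theorem 1.3]{BeN}, which requires no boundary regularity, shows that $u$ is symmetric about this hyperplane and that $\partial_eu<0$ for $x\cdot e>0$. Hence
\begin{equation}\label{GNN}
u\in X,\qquad \partial_{r_j}u<0\ \text{ in }D\quad(j=1,\dots,k).
\end{equation}

For a bounded $Q\in X$ and $\mu\in\R$, we regard $H=-\Delta-\mu-Q$ as a self-adjoint operator \emph{on $X$}, with domain $X\cap H^2(\Omega)\cap H^1_0(\Omega)$. Its eigenvalues are $\sigma_1(H)<\sigma_2(H)\le\cdots$. The positive normalized first eigenfunction $\psi$ is its \emph{ground state}. We use two standard facts.

\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item Let $\varphi_1>0$ be the first Dirichlet eigenfunction of $\Omega$. Then $c\varphi_1\le\psi\le C\varphi_1$, and every eigenfunction satisfies $|\phi|\le C\varphi_1$. Indeed, the kernel of $e^{-H}$ is comparable to that of $e^{\Delta}$. The latter is a product of heat kernels of balls, hence comparable to $\varphi_1\otimes\varphi_1$ by \cite{DS}.
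\item If $\mu_n\to\mu$ and $Q_n\to Q$ in $L^{(p+1)/\gamma}(\Omega)$, with $Q$ and each $Q_n$ bounded, then the eigenvalues converge and the ground states converge in $L^2$. Indeed, $|\int(Q_n-Q)v^2|\le o(1)\int|\nabla v|^2$ by the H\"older and Sobolev inequalities.
\end{enumerate}
Note that a solution $u$ is a multiple of the ground state of
\[
H_u=-\Delta-\lambda-u^{\gamma},\qquad\text{and}\qquad \sigma_1(H_u)=0<\sigma_2(H_u).
\]

\begin{lem}\label{picone}
Let $\Sigma$ be a bounded domain and $V\in L^\infty(\Sigma)$. Suppose that $\xi\in H^1(\Sigma)\setminus H^1_0(\Sigma)$ is positive and solves $-\Delta\xi=V\xi$. Then $\int_\Sigma|\nabla v|^2>\int_\Sigma Vv^2$ for all $0\ne v\in H^1_0(\Sigma)$.
\end{lem}

\begin{proof}
For $v\in C_c^\infty(\Sigma)$ we have $\int_\Sigma(|\nabla v|^2-Vv^2)=\int_\Sigma\xi^2|\nabla(v/\xi)|^2$. By Fatou's lemma, the inequality $\ge$ holds for $v\in H^1_0(\Sigma)$. If the left side is nonpositive, then $v$ is a multiple of $\xi$, so $v=0$.
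\end{proof}

\begin{lem}\label{reduction}
Every eigenfunction of $L_u$ on $L^2(\Omega)$ with a nonpositive eigenvalue belongs to $X$. Hence $u$ has Morse index one if and only if $\sigma_2(L_u)\ge0$. In that case, $u$ is nondegenerate if and only if $\sigma_2(L_u)>0$.
\end{lem}

\begin{proof}
Let $e\in\R^{N_j}$ be a unit vector. On $\Omega\cap\{x\cdot e>0\}$ the function $\xi=-\partial_eu$ is positive and solves $L_u\xi=0$. It is positive on part of $F_j$, so Lemma \ref{picone} applies. Thus the odd part, with respect to $\{x\cdot e=0\}$, of an eigenfunction with a nonpositive eigenvalue vanishes. These reflections generate $O(N_1)\times\dots\times O(N_k)$, which gives the first claim. The rest follows because $L_uu=-\gamma u^p$ implies $\sigma_1(L_u)<0$.
\end{proof}

\subsection{Pohozaev identities}
For $v,w\in H^2(\Omega)\cap H^1_0(\Omega)$ set
\[
b_j(v,w)=\int_{F_j}\partial_\nu v\,\partial_\nu w\,dS,\qquad b(v,w)=\sum_{j=1}^kR_j\,b_j(v,w).
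\]
As a function of $r_j\in[R_j/2,R_j]$, with values in $L^2$ of the remaining variables, $v$ is of class $H^2$ and hence $C^1$. It vanishes at $r_j=R_j$. The same holds for $w$, and therefore
\begin{equation}\label{layer}
b_j(v,w)=\lim_{\epsilon\to0}\frac3{\epsilon^3}\int_{\{r_j>R_j-\epsilon\}}vw .
\end{equation}

\begin{lem}\label{poho}
Let $u$ solve \eqref{P}, and let $\phi\in\ker L_u$. With $\theta=\frac{2N}{p+1}-N+2\ge0$, we have
\[
b(u,u)=2\lambda\int u^2+\theta\int u^{p+1},\qquad \int u^p\phi=0,\qquad b(u,\phi)=2\lambda\int u\phi .
\]
\end{lem}

\begin{proof}
Since $x\cdot\nu=R_j$ on $F_j$, Rellich's identity for $v,w\in H^2(\Omega)\cap H^1_0(\Omega)$ reads
\[
\int\big[(x\cdot\nabla v)\Delta w+(x\cdot\nabla w)\Delta v\big]=(N-2)\int\nabla v\cdot\nabla w+b(v,w).
\]
The choice $v=w=u$ gives the first formula. The second follows from $L_uu=-\gamma u^p$. For $v=u$ and $w=\phi$, the left side equals $-\int x\cdot\nabla(f(u)\phi)=N\int f(u)\phi$, while $\int\nabla u\cdot\nabla\phi=\int f(u)\phi$. Hence $b(u,\phi)=2\int f(u)\phi=2\lambda\int u\phi$.
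\end{proof}

\subsection{Solutions of Morse index one}
Least energy solutions have Morse index one, by the second order minimality condition.

\begin{lem}\label{hersch}
Let $u$ be a solution of Morse index one. Then
\begin{equation}\label{index1}
p\int u^\gamma v^2\le\|v\|_\lambda^2+\gamma\,\frac{(\int u^pv)^2}{\int u^{p+1}}\qquad\text{for all }v\in H^1_0(\Omega).
\end{equation}
If $p=p_*$, then $\int u^{p+1}<S^{N/2}$ and $\lambda>\lambda_*$.
\end{lem}

\begin{proof}
The quadratic form of $L_u$ is negative at $u$. Since the index is one, it is nonnegative on the form-orthogonal complement of $u$, which is $\{\int u^pv=0\}$. This gives \eqref{index1}.

Let $p=p_*$ and consider
\[
\Theta(x)=\Big(\frac{2\ell x}{1+\ell^2|x|^2},\frac{1-\ell^2|x|^2}{1+\ell^2|x|^2}\Big)\in\mathbb S^N,\qquad\ell>0.
\]
The first $N$ components of $\int u^{p+1}\Theta$ vanish by symmetry. The last one vanishes for some $\ell$, by the intermediate value theorem. We have $\|u\Theta_i\|_\lambda^2=\int u^2|\nabla\Theta_i|^2+\int u^{p+1}\Theta_i^2$. Apply \eqref{index1} to $v=u\Theta_i$, sum over $i$, and use H\"older's inequality together with $\int_{\R^N}|\nabla\Theta|^N=N^{N/2}|\mathbb S^N|$. This gives
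\[
\frac4{N-2}\int u^{p+1}\le\int u^2|\nabla\Theta|^2<N|\mathbb S^N|^{2/N}\Big(\int u^{p+1}\Big)^{1-2/N}.
\]
As $S=\frac14N(N-2)|\mathbb S^N|^{2/N}$, we obtain $S_\lambda\le(\int u^{p+1})^{2/N}<S$.
\end{proof}

\section{Schr\"odinger operators with supermodular potentials}\label{sec3}

In the next lemma, $E$ and $E'$ are bounded open boxes. Each carries a finite product measure with a positive density. The proof is given in Appendix \ref{app}.

\begin{lem}\label{FKG}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item Let $F$ be bounded and log-supermodular on $E\times E'$. Then $r\mapsto\int_{E'}F(r,s)\,ds$ is log-supermodular.
\item For such $F$, and for $h$ bounded and increasing on $E'$, the function
\[
r\mapsto\int_{E'}F(r,s)h(s)\,ds\Big/\int_{E'}F(r,s)\,ds
\]
is increasing.
\item Let $\rho$ be bounded and log-supermodular on $D$. Let $g$ and $h$ be increasing, with $g$ bounded, $\int g\rho=0$ and $\int|h|\rho<\infty$. Then $\int gh\rho\ge0$. The inequality is strict if $g$ and $h$ depend on a common variable $r_j$.
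\end{enumerate}
\end{lem}

Given a positive function $\psi\in X$, let
\[
\K_\psi=\{v\in X:\ v/\psi\text{ is a.e.\ equal to an increasing function}\}.
\]
This is a convex cone which contains $\pm\psi$. It is closed, and therefore weakly closed.

\begin{Prop}\label{ferro}
Let $Q$ be bounded, continuous and supermodular on $D$. Let $H=-\Delta-\mu-Q$, with ground state $\psi$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\psi$ is log-supermodular.
\item $e^{-tH}\K_\psi\subset\K_\psi$ for all $t>0$.
\item $H$ has an eigenfunction $\phi=\psi g$ with eigenvalue $\sigma_2(H)$, where $g$ is bounded, increasing and nonconstant.
\item If $\sigma_2(H)>0$ and $Hw\in\K_\psi$, then $w\in\K_\psi$.
\item If $\omega$ is bounded and decreasing, then the ground state of $H+\omega$ belongs to $\K_\psi$.
\end{enumerate}
\end{Prop}

\begin{proof}
On $X$, the operator $e^{\tau\Delta}$ has the kernel $\prod_jk^j_\tau(r_j,s_j)$, where $k^j_\tau$ is the radial Dirichlet heat kernel of the $j$-th ball. This is the transition density of the modulus of a Brownian motion killed at $R_j$, a one-dimensional strong Markov process with continuous paths. The Karlin--McGregor theorem \cite{KM} states that such densities satisfy
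\[
k^j_\tau(a,b)\,k^j_\tau(a',b')\ge k^j_\tau(a,b')\,k^j_\tau(a',b)\qquad\text{for }a<a',\ b<b'.
\]
So the kernel of $T_\tau=e^{\tau\Delta}e^{\tau(\mu+Q)}$ is log-supermodular on $D\times D$. Let $v$ be bounded and log-supermodular, and let $h$ be bounded and increasing. By Lemma \ref{FKG}(a),(b) and induction on $n$,
\begin{equation}\label{trotter}
T_\tau^nv\ \text{ is log-supermodular},\qquad T^n_\tau(vh)/T^n_\tau v\ \text{ is increasing}.
\end{equation}
By Trotter's formula, $T^n_{t/n}\to e^{-tH}$ strongly.

(i) Take $v=1$ in \eqref{trotter}. Log-supermodularity passes to positive continuous functions that are a.e.\ limits. Hence it holds for $e^{-tH}1$. It then holds for $\psi$, since $e^{t\sigma_1}e^{-tH}1$ converges to a positive multiple of $\psi$.

(ii) Take $v=\psi$ in \eqref{trotter}. We get $e^{-tH}(\psi h)\in\K_\psi$ for bounded increasing $h$, and truncation gives the general case.

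(iii) The monomials in $r$ are increasing, and their span is dense in $L^2(\psi^2dx)$. So for some monomial $h$, the projection $\phi$ of $\psi h$ onto the $\sigma_2$-eigenspace is nonzero. By (ii),
\[
\phi=\lim_{t\to\infty}e^{t\sigma_2}e^{-tH}\big(\psi h-\langle\psi h,\psi\rangle\psi\big)\in\K_\psi .
\]
The function $g=\phi/\psi$ is bounded by (S1). It is nonconstant because $\phi\perp\psi$.

(iv) Put $v=Hw$. Then
\[
w=\langle w,\psi\rangle\psi+\int_0^\infty e^{-tH}\big(v-\langle v,\psi\rangle\psi\big)\,dt .
\]
The integral converges because $\sigma_2>0$, and the integrand lies in $\K_\psi$ by (ii).

(v) The function $e^{-\tau\omega}$ is positive and increasing. So multiplication by it preserves the nonnegative elements of $\K_\psi$, as does $e^{-\tau H}$. By Trotter's formula, $e^{-t(H+\omega)}\psi\in\K_\psi$. Normalize and let $t\to\infty$.
\end{proof}

\section{Supermodularity of positive solutions}\label{sec4}

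The results of this section hold for every solution, regardless of its energy or Morse index.

\begin{Prop}\label{super}
Every solution $u$ of \eqref{P} is supermodular.
\end{Prop}

\begin{proof}
Fix $i\ne j$, unit vectors $e\in\R^{N_i}$ and $e'\in\R^{N_j}$, and numbers $\alpha\in(0,R_i)$ and $\beta\in(0,R_j)$. Consider the convex domain
\[
\Sigma=\{x\in\Omega:\ x\cdot e>\alpha,\ x\cdot e'>\beta\}.
\]
Let $\mathcal R$ and $\mathcal R'$ be the reflections in $\{x\cdot e=\alpha\}$ and $\{x\cdot e'=\beta\}$. For $x\in\Sigma$ put
\[
a=u(\mathcal R\mathcal R'x),\qquad b=u(x),\qquad c=u(\mathcal Rx),\qquad d=u(\mathcal R'x).
\]
On $\Sigma$, the reflection $\mathcal R$ decreases $r_i$ and $\mathcal R'$ decreases $r_j$, and each leaves the other radii unchanged. By \eqref{GNN}, $b<c<a$ and $b<d<a$.

Let $\Phi=c+d-a-b$. We check that $\Phi\le0$ on $\partial\Sigma$.
\begin{itemize}[leftmargin=1.5em]
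\item On the two hyperplanes, and where $r_l=R_l$ with $l\ne i,j$, we have $\Phi=0$.
\item Where $r_i=R_i$, we have $b=d=0$ and $\Phi=c-a\le0$.
\item Where $r_j=R_j$, we have $b=c=0$ and $\Phi=d-a\le0$.
\end{itemize}
Thus $\Phi^+\in H^1_0(\Sigma)$.

On $\{\Phi>0\}$, the number $\tilde b=c+d-a$ satisfies $b<\tilde b<\min\{c,d\}$ and $a+\tilde b=c+d$. Since $f$ is convex, $f(c)+f(d)\le f(a)+f(\tilde b)$. Using convexity once more,
\[
-\Delta\Phi=f(c)+f(d)-f(a)-f(b)\le f(\tilde b)-f(b)\le V\Phi,\qquad V:=\frac{f(d)-f(b)}{d-b}\in L^\infty(\Sigma).
\]
Therefore $\int_\Sigma|\nabla\Phi^+|^2\le\int_\Sigma V(\Phi^+)^2$. On the other hand, $\xi=d-b$ is a positive solution of $-\Delta\xi=V\xi$ in $\Sigma$, and it is positive on an open part of $\partial\Sigma\cap F_j$. Lemma \ref{picone} gives $\Phi^+=0$.

Divide the inequality $a+b-c-d\ge0$ by $4(x\cdot e-\alpha)(x\cdot e'-\beta)$, and let $x$ tend to a point with $x^i=\alpha e$ and $x^j=\beta e'$. We obtain $\partial_{r_i}\partial_{r_j}u\ge0$ at $r_i=\alpha$, $r_j=\beta$.
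\end{proof}

If $v\in C^2(D)$ is positive, decreasing and supermodular, and $\gamma\ge1$, then
\begin{equation}\label{power}
\partial_{r_i}\partial_{r_j}v^\gamma=\gamma v^{\gamma-1}\partial_{r_i}\partial_{r_j}v+\gamma(\gamma-1)v^{\gamma-2}\,\partial_{r_i}v\,\partial_{r_j}v\ge0\qquad(i\ne j).
\end{equation}
For $\gamma<1$ we need a stronger property of $u$. On cylinders it is obtained by doubling the variables.

\begin{Prop}\label{logsuper}
Let $\Omega$ be a cylinder and $1<p<2$. Then every solution $u$ of \eqref{P} is log-supermodular.
\end{Prop}

\begin{proof}
Write points of $\Omega\times\Omega$ as $(y,z,y',z')$, with $y,y'\in\R$ and $z,z'\in\R^{N-1}$. On the set
\[
\Sigma=\{|y|<y'<R_1,\ |z'|<|z|<R_2\}\subset\R^{2N}
\]
put
\[
a=u(y,z'),\qquad b=u(y',z),\qquad c=u(y,z),\qquad d=u(y',z'),\qquad\Phi=cd-ab .
\]
Again $b<c<a$ and $b<d<a$. Also $\Phi=0$ on $\partial\Sigma$. We must show that $\Phi\le0$. With $\Delta$ acting in all $2N$ variables,
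\[
-\Delta\Phi=(2\lambda+c^\gamma+d^\gamma)\Phi+ab\,(c^\gamma+d^\gamma-a^\gamma-b^\gamma).
\]
On $\{\Phi>0\}$, the number $\tilde b=cd/a$ exceeds $b$, and
\[
a^\gamma+\tilde b^\gamma-c^\gamma-d^\gamma=a^{-\gamma}(a^\gamma-c^\gamma)(a^\gamma-d^\gamma)\ge0 .
\]
Since $t^\gamma$ is concave, it follows that
\[
ab\,(c^\gamma+d^\gamma-a^\gamma-b^\gamma)\le ab\,(\tilde b^\gamma-b^\gamma)\le\gamma b^\gamma a(\tilde b-b)=\gamma b^\gamma\Phi\le\gamma d^\gamma\Phi .
\]
Thus $-\Delta\Phi\le V\Phi$ on $\{\Phi>0\}$, where $V=2\lambda+c^\gamma+pd^\gamma$.

The function $\xi=-u(y,z)\,\partial_{y'}u(y',z')$ is a positive solution of $-\Delta\xi=V\xi$ in $\Omega\times(\Omega\cap\{y'>0\})$. This domain contains $\Sigma$, and $\xi$ is positive on the part of its boundary where $y'=R_1$. Lemma \ref{picone}, applied to $\Phi^+$ extended by zero, gives $\Phi^+=0$.
\end{proof}

We shall work under the hypothesis
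\begin{equation}\label{H}\tag{H}
p\ge2,\qquad\text{or}\qquad\Omega\text{ is a cylinder}.
\end{equation}

\begin{cor}\label{Wsuper}
Assume \eqref{H}. For every solution $u$, the function $u^\gamma$ is supermodular and $u$ is log-supermodular.
\end{cor}

\begin{proof}
If $p\ge2$, the first claim follows from Proposition \ref{super} and \eqref{power}. The second then follows from Proposition \ref{ferro}(i), applied to $H_u$. If $p<2$, use Proposition \ref{logsuper}, \eqref{GNN} and the identity
\[
\partial_{r_1}\partial_{r_2}u^\gamma=u^\gamma\big(\gamma\,\partial_{r_1}\partial_{r_2}\log u+\gamma^2\,\partial_{r_1}\log u\;\partial_{r_2}\log u\big).\qedhere
\]
\end{proof}

\section{Nondegeneracy of solutions of Morse index one}\label{sec5}

We first express the boundary terms of Lemma \ref{poho} through monotone functions. For a solution $u$, and $v$ in the domain of $H_u$, define
\[
\ell_j(v)=b_j(u,v)-b_j(u,u)\,\frac{\int uv}{\int u^2}.
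\]

\begin{lem}\label{chi}
Assume \eqref{H}. For each $j$ there is an increasing function $\chi_j$, with $u\chi_j\in X$, which depends on $r_j$ and satisfies
\begin{equation}\label{repr}
\ell_j(v)=\int u\chi_j\,H_uv\qquad\text{for all }v\in X\cap H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}
\end{lem}

\begin{proof}
Let $h_\epsilon=3\epsilon^{-3}\mathbf 1_{\{r_j>R_j-\epsilon\}}$ and $\bar h_\epsilon=\int u^2h_\epsilon/\int u^2$. The function $u(h_\epsilon-\bar h_\epsilon)$ belongs to $\K_u$ and is orthogonal to $u$. Let $w_\epsilon\perp u$ solve $H_uw_\epsilon=u(h_\epsilon-\bar h_\epsilon)$. By Corollary \ref{Wsuper} and Proposition \ref{ferro}(iv), $w_\epsilon\in\K_u$. By \eqref{layer},
\[
\int w_\epsilon H_uv=\int uv\,(h_\epsilon-\bar h_\epsilon)\longrightarrow\ell_j(v)\qquad\text{as }\epsilon\to0 .
\]
The range of $H_u$ is the orthogonal complement of $u$ in $X$. By the uniform boundedness principle, $w_\epsilon$ therefore converges weakly in $X$. Its limit lies in $\K_u$, so it has the form $u\chi_j$ with $\chi_j$ increasing, and \eqref{repr} holds.

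Now take $v=u|x^j|^2$. Then $uH_uv=-2\operatorname{div}_{x^j}(u^2x^j)$. If $\chi_j$ did not depend on $r_j$, integrating first in $x^j$ would show that the right side of \eqref{repr} is zero. However,
\[
\ell_j(v)=b_j(u,u)\Big(R_j^2-\frac{\int u^2r_j^2}{\int u^2}\Big)>0 .\qedhere
\]
\end{proof}

\begin{Prop}\label{nondeg}
Assume \eqref{H}. Then every solution of \eqref{P} of Morse index one is nondegenerate.
\end{Prop}

\begin{proof}
By Lemma \ref{reduction} we must exclude $\sigma_2(L_u)=0$. Suppose that it holds. By Corollary \ref{Wsuper}, Proposition \ref{ferro} applies to $L_u$. So its ground state $\psi$ is log-supermodular, and there is $\phi=\psi g\in\ker L_u$ with $g$ bounded, increasing and nonconstant.

The weight $\rho=u^p\psi$ is bounded and log-supermodular, and $\int g\rho=\int u^p\phi=0$ by Lemma \ref{poho}. Apply Lemma \ref{FKG}(c) with the increasing function $h=u^{-\gamma}$, for which $h\rho=u\psi$ is integrable. We get
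\begin{equation}\label{uphi}
\int u\phi\ge0 .
\end{equation}
Next, $H_u\phi=\gamma u^\gamma\phi$. By \eqref{repr} and Lemma \ref{FKG}(c),
\[
\ell_j(\phi)=\gamma\int g\,\chi_j\,\rho\ge0\qquad\text{for every }j .
\]
The function $g$ depends on at least one variable $r_j$, and for this $j$ the inequality is strict. Summing, and using Lemma \ref{poho} and \eqref{uphi}, we find
\[
0<\sum_jR_j\,\ell_j(\phi)=2\lambda\int u\phi-\Big(2\lambda\int u^2+\theta\int u^{p+1}\Big)\frac{\int u\phi}{\int u^2}
=-\theta\,\frac{\int u^{p+1}\int u\phi}{\int u^2}\le0 .
\]
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{cyl}}\label{sec6}

For nonnegative functions $u_1,u_2$ set
\[
Q[u_1,u_2]=p\int_0^1\big((1-\tau)u_1+\tau u_2\big)^\gamma\,d\tau,\qquad\text{so that}\qquad u_2^p-u_1^p=Q[u_1,u_2]\,(u_2-u_1).
\]
The map $Q$ is symmetric, and continuous from $L^{p+1}\times L^{p+1}$ to $L^{(p+1)/\gamma}$. Also $Q[u_1,0]=u_1^\gamma$. For positive functions,
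\begin{equation}\label{omega}
Q[u_1,u_2]-u_2^\gamma=\gamma\,u_1\int_0^1\big((1-\tau)u_1+\tau u_2\big)^{\gamma-1}d\tau>0 .
\end{equation}
In particular, if $u_1$ and $u_2$ solve \eqref{P} with the same $\lambda$, then
\begin{equation}\label{same}
H=-\Delta-\lambda-Q[u_1,u_2]\qquad\text{satisfies}\qquad H(u_2-u_1)=0,\quad\sigma_1(H)<0 .
\end{equation}

Theorem \ref{cyl} is contained in the following result.

\begin{Prop}\label{branch}
Assume \eqref{H}. Problem \eqref{P} has a solution of Morse index one if and only if $\lambda_*<\lambda<\lambda_1$. This solution $U_\lambda$ is unique, nondegenerate and of least energy. The map $\lambda\mapsto U_\lambda\in H^1_0(\Omega)$ is $C^1$, and $U_\lambda\to0$ in $H_0^1(\Omega)$ as $\lambda\uparrow\lambda_1$. If $p=p_*$, then as $\lambda\downarrow\lambda_*$,
\begin{equation}\label{blowup}
U_\lambda\rightharpoonup0\ \text{ in }H^1_0(\Omega),\qquad\int U_\lambda^{p+1}\to S^{N/2},\qquad U_\lambda(0)\to\infty .
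\end{equation}
\end{Prop}

\begin{proof}
For $\lambda\in(\lambda_*,\lambda_1)$ a least energy solution exists and has index one. Lemma \ref{hersch} shows that there is no solution of index one for $\lambda\le\lambda_*$.

\emph{Step 1: every solution of index one continues up to $\lambda_1$.}
Let $u_0$ have index one at $\lambda_0$. It is nondegenerate by Proposition \ref{nondeg}. Apply the implicit function theorem to the $C^1$ map
\[
\R\times H^1_0(\Omega)\ni(\lambda,v)\mapsto-\Delta v-\lambda v-(v^+)^p\in H^{-1}(\Omega),
\]
whose nontrivial zeros with $\lambda<\lambda_1$ are positive. We obtain a locally unique $C^1$ curve $u_\lambda$ of solutions through $u_0$. By (S2) they have index one for $\lambda$ near $\lambda_0$. Let $[\lambda_0,\bar\lambda)$, with $\bar\lambda\le\lambda_1$, be the maximal interval on which the curve continues with index one.

The energy
\[
\frac12\|u_\lambda\|_\lambda^2-\frac1{p+1}\int u_\lambda^{p+1}=\frac{\gamma}{2(p+1)}\int u_\lambda^{p+1}
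\]
has derivative $-\frac12\int u_\lambda^2<0$. Hence $\int u_\lambda^{p+1}\le\int u_0^{p+1}$, and $u_\lambda$ is bounded in $H^1_0(\Omega)$. Along a sequence $\lambda_n\uparrow\bar\lambda$, it converges weakly to a nonnegative solution $\bar u$ of the equation at $\bar\lambda$.

The convergence is strong. This is clear if $p<p_*$. If $p=p_*$, the Brezis--Lieb lemma and Lemma \ref{hersch} show that $z_n=u_{\lambda_n}-\bar u$ satisfies
\[
\int|\nabla z_n|^2=\int|z_n|^{p+1}+o(1),\qquad\limsup_n\int|z_n|^{p+1}\le\int u_0^{p+1}<S^{N/2}.
\]
The Sobolev inequality then forces $z_n\to0$.

Suppose that $\bar\lambda<\lambda_1$. Then $\|\bar u\|_{p+1}^\gamma\ge S_{\bar\lambda}>0$, so $\bar u$ is positive. It has index one by (S2), and is therefore nondegenerate. The implicit function theorem at $(\bar\lambda,\bar u)$ extends the curve, which contradicts maximality. Hence $\bar\lambda=\lambda_1$ and $\bar u=0$. The argument applies to every sequence $\lambda_n\uparrow\lambda_1$, so $u_\lambda\to0$.

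\emph{Step 2: uniqueness.}
Let $u_\lambda$ and $\tilde u_\lambda$ be the curves issuing from two solutions of index one at $\lambda_0$. As $\lambda\uparrow\lambda_1$ we have $Q[u_\lambda,\tilde u_\lambda]\to0$. By (S2), the operator $H$ in \eqref{same} satisfies $\sigma_1(H)<0<\sigma_2(H)$ for $\lambda$ near $\lambda_1$. It is then invertible, so $u_\lambda=\tilde u_\lambda$ for these $\lambda$. The set where the two curves agree is closed, and it is open by local uniqueness. So they agree at $\lambda_0$.

Thus the solution $U_\lambda$ of index one is unique, and it is the least energy solution. The regularity in $\lambda$ and the limit at $\lambda_1$ follow from Step 1.

\emph{Step 3: the limit $\lambda\downarrow\lambda_*$ for $p=p_*$.}
We have $\int U_\lambda^{p+1}=S_\lambda^{N/2}\to S^{N/2}$. Any weak limit $U$ solves the equation at $\lambda_*$ and satisfies $\int U^{p+1}\le S^{N/2}$. If $U\ne0$, it is a minimizer for $S_{\lambda_*}=S$. It then has index one, which contradicts Lemma \ref{hersch}. Hence $U_\lambda\rightharpoonup0$. Finally, $\int U_\lambda^{p+1}\le U_\lambda(0)^\gamma\int U_\lambda^2$ and $\int U_\lambda^2\to0$, so $U_\lambda(0)\to\infty$.
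\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec7}

In this section $p\ge2$. The key point is the following comparison between two arbitrary solutions with different parameters.

\begin{Prop}\label{compare}
Let $u_1$ and $u_2$ solve \eqref{P} with parameters $\mu_1<\mu_2$. Let $H=-\Delta-\mu_1-Q[u_1,u_2]$, with ground state $\psi$. Then $\sigma_2(H)\ne0$. If $\sigma_2(H)>0$, then
\[
u_2-u_1\in\K_\psi\qquad\text{and}\qquad u_2(0)<u_1(0).
\]
\end{Prop}

\begin{proof}
Each function $(1-\tau)u_1+\tau u_2$ is decreasing, and supermodular by Proposition \ref{super}. By \eqref{power}, $Q=Q[u_1,u_2]$ is supermodular, so Proposition \ref{ferro} applies to $H$. Since $\gamma\ge1$, \eqref{GNN} and \eqref{omega} show that $\omega=Q-u_2^\gamma$ is bounded and strictly decreasing in every variable. With $t=\mu_2-\mu_1>0$, the two equations give
\begin{equation}\label{two}
H(u_2-u_1)=t\,u_2,\qquad(H+\omega)\,u_2=t\,u_2 .
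\end{equation}

Suppose that $\sigma_2(H)=0$. Let $\phi=\psi g\in\ker H$ be given by Proposition \ref{ferro}(iii). Testing the first identity in \eqref{two} with $\phi$ gives $\int u_2\phi=0$. The second then gives $\int\omega u_2\phi=0$. The weight $\rho=u_2\psi$ is log-supermodular, and we have shown that
\[
\int g\rho=0,\qquad\int g\,(-\omega)\,\rho=0 .
\]
Since $g$ is increasing and nonconstant, and $-\omega$ is increasing and depends on every variable, this contradicts Lemma \ref{FKG}(c).

Now let $\sigma_2(H)>0$. By \eqref{two}, $u_2$ is a multiple of the ground state of $H+\omega$. So $u_2\in\K_\psi$ by Proposition \ref{ferro}(v). Then $u_2-u_1\in\K_\psi$ by \eqref{two} and Proposition \ref{ferro}(iv).

If $u_2(0)\ge u_1(0)$, the monotonicity of $(u_2-u_1)/\psi$ gives $u_2\ge u_1$ in $\Omega$. This is impossible, because testing the two equations against each other yields
\[
\int u_1u_2\,(u_1^\gamma-u_2^\gamma)=t\int u_1u_2>0 .\qedhere
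\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $u$ be any solution of \eqref{P}, with parameter $\lambda<\lambda_1$. For $\mu\in(\lambda_*,\lambda_1)$ let $U_\mu$ be given by Proposition \ref{branch}, and put
\[
\mathcal H_\mu=-\Delta-\min\{\lambda,\mu\}-Q[u,U_\mu],\qquad\sigma(\mu)=\sigma_2(\mathcal H_\mu).
\]
Let $\psi_\mu$ be the ground state of $\mathcal H_\mu$. The function $\sigma$ is continuous by (S2). By Proposition \ref{compare}, $\sigma(\mu)\ne0$ for $\mu\ne\lambda$.

\emph{Step 1: $\sigma(\mu)>0$ for $\max\{\lambda,\lambda_*\}<\mu<\lambda_1$.}
As $\mu\uparrow\lambda_1$ we have $U_\mu\to0$. Hence $Q[u,U_\mu]\to u^\gamma$ and $\sigma(\mu)\to\sigma_2(H_u)>0$. The claim follows by continuity. Proposition \ref{compare} now gives
\begin{equation}\label{right}
U_\mu-u\in\K_{\psi_\mu},\qquad U_\mu(0)<u(0)\qquad\text{for }\max\{\lambda,\lambda_*\}<\mu<\lambda_1 .
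\end{equation}

\emph{Step 2: $\lambda>\lambda_*$.}
Only the case $p=p_*$ needs proof. If $\lambda\le\lambda_*$, then \eqref{right} bounds $U_\mu(0)$ for all $\mu\in(\lambda_*,\lambda_1)$. This contradicts \eqref{blowup}, and part (i) follows.

\emph{Step 3: $\sigma(\mu)>0$ for $\lambda_*<\mu<\lambda$.}
By continuity it suffices to find one such $\mu$ with $\sigma(\mu)>0$. By the min--max principle, this holds if
\begin{equation}\label{goal}
\int Q[u,U_\mu]\,v^2<\|v\|_\mu^2\qquad\text{whenever }0\ne v\in H^1_0(\Omega),\ \int U_\mu^pv=0 .
\end{equation}
Since $t^\gamma$ is convex,
\begin{equation}\label{HH}
Q[u,U_\mu]\le\frac p2\,(u^\gamma+U_\mu^\gamma).
\end{equation}

Let first $p<p_*$, so that $\lambda_*=-\infty$. For $v$ as in \eqref{goal}, inequalities \eqref{HH} and \eqref{index1} give
\[
\int Q[u,U_\mu]\,v^2\le\frac12\|v\|_\mu^2+\frac p2\|u\|_\infty^\gamma\int v^2\le\frac12\Big(1+\frac{p\|u\|_\infty^\gamma}{\lambda_1-\mu}\Big)\|v\|_\mu^2 .
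\]
So \eqref{goal} holds when $\mu$ is sufficiently negative.

Let now $p=p_*$, and suppose that \eqref{goal} fails along a sequence $\mu_n\downarrow\lambda_*$. Write $U_n=U_{\mu_n}$ and $Q_n=Q[u,U_n]$. Choose $v_n$ with
\[
\|v_n\|_{\mu_n}=1,\qquad\int U_n^pv_n=0,\qquad\int Q_nv_n^2\ge1 .
\]
Passing to a subsequence, $v_n\rightharpoonup v$ in $H^1_0(\Omega)$ and $v_n\to v$ in $L^2(\Omega)$. By \eqref{blowup} we may also assume $U_n\to0$ a.e. Put $m=\|v\|_{\lambda_*}^2\le1$ and $z_n=v_n-v$. Then $\|z_n\|_{\mu_n}^2\to1-m$.

By \eqref{HH}, the functions $P_n=(Q_n-\frac p2U_n^\gamma)^+$ are bounded by $\frac p2u^\gamma$, and they converge to $u^\gamma$ a.e. Since $-\Delta-\lambda-u^\gamma\ge0$,
\begin{equation}\label{Pn}
\lim_n\int P_nv_n^2=\int u^\gamma v^2\le\|v\|_\lambda^2=m-(\lambda-\lambda_*)\int v^2 .
\end{equation}
Next, $U_n^\gamma\rightharpoonup0$ in $L^{N/2}$ and $U_n^p\rightharpoonup0$ in $L^{(p+1)/p}$. Hence $\int U_n^\gamma v^2\to0$ and $\int U_n^pz_n=-\int U_n^pv\to0$. Applying \eqref{index1} to $U_n$ and $z_n$, we obtain
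\begin{equation}\label{Un}
\frac p2\int U_n^\gamma v_n^2=\frac p2\int U_n^\gamma z_n^2+o(1)\le\frac{1-m}2+o(1).
\end{equation}
As $Q_n\le P_n+\frac p2U_n^\gamma$, adding \eqref{Pn} and \eqref{Un} gives
\[
1\le\frac{1+m}2-(\lambda-\lambda_*)\int v^2 .
\]
This requires both $m=1$ and $v=0$, which is absurd. Step 3 is proved, and Proposition \ref{compare} yields
\begin{equation}\label{left}
u-U_\mu\in\K_{\psi_\mu}\qquad\text{for }\lambda_*<\mu<\lambda .
\end{equation}

\emph{Step 4: $u=U_\lambda$.}
Let $\mu\downarrow\lambda$ in \eqref{right} and $\mu\uparrow\lambda$ in \eqref{left}. Along suitable sequences, $U_\mu\to U_\lambda$ and $\psi_\mu\to\psi_\lambda$ a.e. Hence $(U_\lambda-u)/\psi_\lambda$ is both increasing and decreasing, so $U_\lambda-u=c\,\psi_\lambda$ for a constant $c$. By \eqref{same},
\[
0=\mathcal H_\lambda(U_\lambda-u)=c\,\sigma_1(\mathcal H_\lambda)\,\psi_\lambda,\qquad\sigma_1(\mathcal H_\lambda)<0 .
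\]
Therefore $c=0$.

Together with Proposition \ref{branch}, this proves (ii) and the regularity in (iii). The strict monotonicity of $U_\lambda(0)$ is \eqref{right} with $u=U_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\lambda>\lambda_*\ge0$, so the weight $pU_\lambda^{p-1}+\lambda$ is positive. By the min--max principle, the number of $\Lambda_l<1$ is the Morse index of $U_\lambda$, and the number of $\Lambda_l=1$ is $\dim\ker L_{U_\lambda}$. The claims follow from Theorem \ref{main}, Lemma \ref{hersch} and \eqref{blowup}.
\end{proof}

\appendix

\section{Correlation inequalities}\label{app}

We use the four functions theorem of Ahlswede and Daykin \cite{AD}, in the form given by Karlin and Rinott \cite[Theorem 2.1]{KR}. It states that if $G_1,\dots,G_4$ are nonnegative measurable functions on a product of intervals, equipped with a $\sigma$-finite product measure, and
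\[
G_1(s)\,G_2(s')\le G_3(s\wedge s')\,G_4(s\vee s')\qquad\text{for all }s,s',
\]
then $\int G_1\int G_2\le\int G_3\int G_4$. Parts (a) and (b) of Lemma \ref{FKG} are standard consequences of it. The non-strict part of (c) is the FKG inequality \cite{FKG}.

\begin{proof}[\textbf{Proof of Lemma \ref{FKG}}]
(a) Take for $G_1,\dots,G_4$ the functions $F(r,\cdot)$, $F(r',\cdot)$, $F(r\wedge r',\cdot)$ and $F(r\vee r',\cdot)$.

(b) We may assume $h\ge0$. For $r\le r'$ take $F(r,\cdot)h$, $F(r',\cdot)$, $F(r,\cdot)$ and $F(r',\cdot)h$.

(c) For bounded nonnegative increasing $g$ and $h$, take $\rho g$, $\rho h$, $\rho$ and $\rho gh$. This shows that their covariance under the probability measure proportional to $\rho\,dx$ is nonnegative. Adding constants and truncating $h$ gives $\int gh\rho\ge0$ under the stated assumptions.

Suppose now that $g$ and $h$ both depend on $r_j$. Let $h_M=\max\{-M,\min\{h,M\}\}$. Both $h_M$ and $h-h_M$ are increasing, and $h_M$ depends on $r_j$ for large $M$. So we may assume that $h$ is bounded.

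Let $\mathbb E_s$ be the expectation over the variables other than $r_j$, with density proportional to $\rho|_{r_j=s}$. Write $g_s=g|_{r_j=s}$ and $h_s=h|_{r_j=s}$, and set
\[
\bar g(s)=\mathbb E_s\,g_s,\qquad\bar h(s)=\mathbb E_s\,h_s .
\]
The conditional densities are log-supermodular, so $\mathbb E_s(g_sh_s)\ge\bar g(s)\bar h(s)$. Thus the covariance of $g$ and $h$ is at least that of $\bar g$ and $\bar h$ under the law of $r_j$.

For $s<s'$, part (b) and the monotonicity of $g$ give
\[
\bar g(s')=\mathbb E_{s'}\,g_{s'}\ge\mathbb E_s\,g_{s'}\ge\mathbb E_s\,g_s=\bar g(s).
\]
The last inequality is strict for some $s<s'$, because $g$ depends on $r_j$. So $\bar g$ is nondecreasing and nonconstant on $(0,R_j)$, and the same holds for $\bar h$. The product
\[
\big(\bar g(s')-\bar g(s)\big)\big(\bar h(s')-\bar h(s)\big)
\]
is therefore nonnegative, and it is positive for $s$ near $0$ and $s'$ near $R_j$. The law of $r_j$ has a positive density, so the covariance of $\bar g$ and $\bar h$ is positive.
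\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} Adimurthi and S.~L. Yadava, \emph{An elementary proof of the uniqueness of positive radial solutions of a quasilinear Dirichlet problem}, Arch. Rational Mech. Anal. 127 (1994), 219--229.

\bibitem{AD} R. Ahlswede and D.~E. Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete 43 (1978), 183--185.

\bibitem{BLR} A. Bahri, Y.~Y. Li and O. Rey, \emph{On a variational problem with lack of compactness: the topological effect of the critical points at infinity}, Calc. Var. Partial Differential Equations 3 (1995), 67--93.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, \emph{Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains}, arXiv:2612.01713.

\bibitem{BeN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

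\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CLP} D. Cao, P. Luo and S. Peng, \emph{The number of positive solutions to the Brezis--Nirenberg problem}, Trans. Amer. Math. Soc. 374 (2021), 1947--1985.

\bibitem{Ce} K. Cerqueti, \emph{A uniqueness result for a semilinear elliptic equation involving the critical Sobolev exponent in symmetric domains}, Asymptot. Anal. 21 (1999), 99--115.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, \emph{Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains}, arXiv:2611.39692.

\bibitem{CKL} W. Choi, S. Kim and K.-A. Lee, \emph{Qualitative properties of multi-bubble solutions for nonlinear elliptic equations involving critical exponents}, Adv. Math. 298 (2016), 484--533.

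\bibitem{CYZ} S. Cingolani, M. Yang and S. Zhao, \emph{Fine spectral analysis of concentrating solutions to Brezis--Nirenberg problem in dimension $4$}, arXiv:2611.22775.

\bibitem{DGP} L. Damascelli, M. Grossi and F. Pacella, \emph{Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.

\bibitem{Da} E.~N. Dancer, \emph{The effect of domain shape on the number of positive solutions of certain nonlinear equations}, J. Differential Equations 74 (1988), 120--156.

\bibitem{DS} E.~B. Davies and B. Simon, \emph{Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians}, J. Funct. Anal. 59 (1984), 335--395.

\bibitem{Dr} O. Druet, \emph{Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 125--142.

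\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J. Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. 22 (1971), 89--103.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{Gro} M. Grossi, \emph{A uniqueness result for a semilinear elliptic equation in symmetric domains}, Adv. Differential Equations 5 (2000), 193--212.

\bibitem{GT} M. Grossi and F. Takahashi, \emph{Nonexistence of multi-bubble solutions to some elliptic equations on convex domains}, J. Funct. Anal. 259 (2010), 904--917.

\bibitem{Han} Z.-C. Han, \emph{Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

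\bibitem{HP} I. Herbst and L. Pitt, \emph{Diffusion equation techniques in stochastic monotonicity and positive correlations}, Probab. Theory Related Fields 87 (1991), 275--312.

\bibitem{KM} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{KR} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. 10 (1980), 467--498.

\bibitem{KL} T. K\"onig and P. Laurain, \emph{Multibubble blow-up analysis for the Brezis--Nirenberg problem in three dimensions}, arXiv:2208.12337.

\bibitem{KwL} M.~K. Kwong and Y. Li, \emph{Uniqueness of radial solutions of semilinear elliptic equations}, Trans. Amer. Math. Soc. 333 (1992), 339--363.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994), 13--19.

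\bibitem{MPPR1} P.~J. McKenna, F. Pacella, M. Plum and D. Roth, \emph{A uniqueness result for a semilinear elliptic problem: a computer-assisted proof}, J. Differential Equations 247 (2009), 2140--2162.

\bibitem{MPPR2} P.~J. McKenna, F. Pacella, M. Plum and D. Roth, \emph{A computer-assisted uniqueness proof for a semilinear elliptic boundary value problem}, arXiv:1210.5893.

\bibitem{MP} M. Musso and A. Pistoia, \emph{Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent}, Indiana Univ. Math. J. 51 (2002), 541--579.

\bibitem{Rey} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. 89 (1990), 1--52.

\bibitem{Sa} J. Salez, \emph{Spectral gap and curvature of monotone Markov chains}, arXiv:2305.04688.

\bibitem{Sr} P.~N. Srikanth, \emph{Uniqueness of solutions of nonlinear Dirichlet problems}, Differential Integral Equations 6 (1993), 663--670.

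\bibitem{WJWC} X.-K. Wang, H. Jia, S. Wu and Z.-B. Chen, \emph{Beyond energy bounds: comparing Schr\"odinger eigenstates}, arXiv:2610.39136.

\bibitem{XZZ} J. Xia, C. Zhang and X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.

\bibitem{YZ} M. Yang and S. Zhao, \emph{Spectral analysis of multi-bubble solutions to the Brezis--Nirenberg problem}, arXiv:2610.27752.

\bibitem{Zh} L. Zhang, \emph{Uniqueness of positive solutions of $\Delta u+u+u^p=0$ in a ball}, Comm. Partial Differential Equations 17 (1992), 1141--1164.

\end{thebibliography}

\end{document}
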